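\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\plov}{plov}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Optimal bounds for volume growth]{Optimal bounds for polynomial volume growth of dominant rational maps}
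\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a normal projective variety of dimension $d$, in any characteristic. Let $\Lambda$ be its largest dynamical degree, attained in exactly $\ell+1$ codimensions. We prove that the iterated graphs of $f$ satisfy the optimal estimate
\[
\Vol(\Gamma_n)=O(n^{\ell^2}\Lambda^n),
\]
as predicted by Hu. In particular, the inequality $\plov(f)\le d^2$, proved by Hu--Jiang for automorphisms, holds for all birational maps of zero entropy. The estimate follows from a sharp bound for all mixed degrees of $f$ by a product of Vandermonde type. For automorphisms of zero entropy, we also refine the inequality $\plov(f)\le (k/2+1)d$ of Hu--Jiang and deduce their conjectured Second Gap Principle: either $\plov(f)=d^2$ or $\plov(f)\le (d-1)^2+1$. The same results hold on compact K\"ahler manifolds.
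\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $d$ over an algebraically closed field, $H$ an ample divisor on $X$, and $f\colon X\dashrightarrow X$ a dominant rational map. Gromov's \emph{iterated graph} $\Gamma_n\subset X^n$ is the closure of the set of orbit segments $(x,f(x),\dots,f^{n-1}(x))$. Let $H_0,\dots,H_{n-1}$ be the pullbacks of $H$ to $\Gamma_n$ under the $n$ projections, and put
\[
\Vol(\Gamma_n)\coloneqq (H_0+\dots+H_{n-1})^d,\qquad \deg_p(f^n)\coloneqq H_n^p\cdot H_0^{d-p}.
\]
Here an intersection number may be computed on any iterated graph on which its factors are defined. The \emph{dynamical degrees} $\lambda_p\coloneqq\lim_n\deg_p(f^n)^{1/n}$ are log-concave in $p$, so the \emph{multipliers} $\mu_p\coloneqq\lambda_p/\lambda_{p-1}$ satisfy $\mu_1\ge\dots\ge\mu_d$. Set
\[
\Lambda\coloneqq\max_{0\le p\le d}\lambda_p,\qquad \ell\coloneqq\#\{p:\mu_p=1\}.
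\]
The entropy bounds of Gromov \cite{Gro03} and Dinh--Sibony \cite{DS05} rest on the fact that $\Vol(\Gamma_n)$ has exponential growth rate $\Lambda$. This paper is about the subexponential factor.

All statements and proofs below also apply when $X$ is a compact K\"ahler manifold, $H$ is a K\"ahler class, and $f$ is a dominant meromorphic map.

\subsection{Polynomial volume growth}

One says that $f$ has \emph{zero entropy} if all $\lambda_p$ equal $1$. Then $f$ is birational, and its \emph{polynomial volume growth} in the sense of Cantat--Paris-Romaskevich \cite{CPR21} is
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log\Vol(\Gamma_n)}{\log n}.
\]
If $f$ is moreover an automorphism, then $\deg_1(f^n)\asymp n^k$, where $k+1$ is the size of the largest Jordan block of $f^*$ on divisor classes. For such $f$, Hu and Jiang \cite{HJ25} proved that
\begin{equation}\label{eq:HJ}
\plov(f)\le (k/2+1)d\le d^2.
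\end{equation}
Their argument uses the action of $f$ on a fixed finite-dimensional space, which is not available for rational maps. For an arbitrary dominant $f$, Hu \cite{Hu26} recently obtained $\Vol(\Gamma_n)=O(n^{(\ell^3+2\ell)/3}\Lambda^n)$, and predicted in \cite[\S5]{Hu26} that the exponent can be lowered to $\ell^2$. We prove this prediction. It extends the bound $d^2$ in \eqref{eq:HJ} to maps with no hypothesis of regularity, invertibility, or zero entropy.

\begin{theorem}\label{thm:volume}
For every dominant rational self-map $f$ of $X$, there is a constant $C>0$ such that for all $n\ge1$,
\[
C^{-1}n^{\ell}\Lambda^n\le\Vol(\Gamma_n)\le C\,n^{\ell^2}\Lambda^n.
\]
In particular, $\plov(f)\le d^2$ for every birational map of zero entropy.
\end{theorem}

Both exponents are attained for every $0\le\ell\le d$ (Example~\ref{ex:sharp}). In contrast, the first inequality in \eqref{eq:HJ} fails for birational maps in every dimension $d\ge3$ (Example~\ref{ex:fail}). It has the following substitute, which is sharp for $k=0$, $1$, and $2d-2$.

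\begin{theorem}\label{thm:k}
Suppose that $\deg_1(f^n)=O(n^k)$ for a real number $k\ge0$. Then
\[
\plov(f)\le d+\sum_{i=0}^{d-1}\min\{k,2i\}.
\]
\end{theorem}

\subsection{Growth of mixed degrees}

The volume of $\Gamma_n$ is a sum of \emph{mixed degrees} $H_{t_1}\cdots H_{t_d}$. Xie \cite{Xie24} determined these up to subexponential factors. Our main result gives the optimal bounds for those factors, uniformly in all $d$ times.

\begin{theorem}\label{thm:mixed}
For every dominant rational self-map $f$ of $X$, there is a constant $C>0$ such that for all integers $t_1\ge\dots\ge t_d\ge0$,
\begin{equation}\label{eq:main}
C^{-1}\le\frac{H_{t_1}\cdots H_{t_d}}{\mu_1^{t_1}\cdots\mu_d^{t_d}}\le C\prod_{\substack{i<j\\ \mu_i=\mu_j}}(1+t_i-t_j)^2.
\end{equation}
\end{theorem}

For each pattern of equalities among the $\mu_i$, a single map attains the upper bound, up to a constant, for all $(t_1,\dots,t_d)$; see Example~\ref{ex:sharp}. Two consequences of \eqref{eq:main} were known. The choice $(n,\dots,n,0,\dots,0)$ gives the sharp bound for $\deg_p(f^n)$, due to Hu--Jiang \cite[Theorem~1.2]{HJ26b} for endomorphisms and to Hu \cite[Theorem~1.1]{Hu26} in general. For automorphisms of zero entropy, \eqref{eq:main} gives the total degree bound of \cite[Theorem~1.7]{HJ26b}.

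\begin{remark}\label{rmk:idea}
From \cite{HJ26b,Hu26} we take two ideas: to axiomatize the Hodge index theorem along an orbit, and to apply the Ptolemy inequality to consecutive iterates. We combine these with an exchange inequality, which plays the role of the Laplace expansion of a determinant and reduces the problem to the case where all $\mu_i$ are equal. In that case we compare averages of the classes $H_t$ over time windows of different lengths. The constants in this comparison do not depend on the lengths, so we can merge the times $t_i$ one cluster at a time. This produces the product in \eqref{eq:main}.
\end{remark}

\subsection{Automorphisms of zero entropy}

In the original setting of \eqref{eq:HJ}, the method gives a formula for $\plov(f)$.

\begin{theorem}\label{thm:aut}
Let $f$ be an automorphism of $X$ with $\deg_1(f^n)\asymp n^k$. Then there are integers $0=k_1\le k_2\le\dots\le k_d=k$ with $k_{i+1}-k_i\in\{0,2\}$ such that
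\[
\plov(f)=d+k_1+\dots+k_d,
\]
and such that for all $1\le a\le b\le d$,
\begin{equation}\label{eq:refined}
(k_1+\dots+k_a)+(k_{b-a+1}+\dots+k_b)\le a\,k_b.
\end{equation}
\end{theorem}

The case $a=b=d$ of \eqref{eq:refined} is the first inequality in \eqref{eq:HJ}. The other cases give new restrictions. For instance, when $k=2d-4$, the bound $d(d-1)$ from \eqref{eq:HJ} was improved to $d(d-2)+2\lfloor d/4\rfloor$ for $d\ge4$ in \cite[Theorem~1.3]{HJ26a}. The \emph{Second Gap Principle} \cite[Conjecture~1.9]{HJ26a}, previously known for $d\le7$, predicts the value $(d-1)^2+1$. We prove it in all dimensions.

\begin{corollary}\label{cor:gap}
Let $f$ be as in Theorem~\ref{thm:aut}, with $d\ge2$.
\begin{enumerate}
\item Either $\plov(f)=d^2$ or $\plov(f)\le(d-1)^2+1$. Moreover, $\plov(f)=(d-1)^2+1$ if and only if $k=2d-4$.
\item If $d=5$, then $\plov(f)\in\{5,7,9,11,13,17,25\}$.
\end{enumerate}
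\end{corollary}

The numbers in (2) are the sums $\sum m_i^2$ over the partitions $5=\sum m_i$. These are the values that occur on five-dimensional tori \cite[Theorem~1.4]{LOZ}. So \cite[Question~1.5(2)]{LOZ}, which asks whether tori realize all values of $\plov$, has a positive answer for $d=5$. This was known for $d\le4$ by \cite{LOZ,HJ26a}.

Section~\ref{sec:prel} sets up the formalism and the basic inequalities. We treat equal multipliers in \S\ref{sec:neutral} and arbitrary multipliers in \S\ref{sec:general}, where Theorems~\ref{thm:volume}--\ref{thm:mixed} are proved. Automorphisms and examples are the subject of \S\ref{sec:aut}.

\section{Preliminaries}\label{sec:prel}

The letter $C$ denotes a positive constant that may change from line to line. We write $\br{t}\coloneqq1+|t|$.

\subsection{Orbit forms}

Consider the real vector space with basis $(h_t)_{t\in\bZ}$, its shift operator $\sigma\colon h_t\mapsto h_{t+1}$, and the cone $\cC$ of nonzero vectors with nonnegative coefficients. Inequalities between vectors are meant coefficientwise. A \emph{monomial} is a formal commutative product of elements of $\cC$. It is \emph{basic} if it has the form $h_\bt\coloneqq h_{t_1}\cdots h_{t_a}$. We evaluate symmetric $d$-linear forms on monomials of degree $d$.

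The next definition is a variant of the ordered Hodge--Lorentz packages of \cite{Hu26}, chosen so that one can take limits.

\begin{definition}
An \emph{orbit form} of degree $d\ge1$ is a symmetric $d$-linear form $P$ satisfying the following conditions for some $\delta>0$ and $K\ge1$.
\begin{itemize}
\item[(O1)] $P(W)>0$ for every monomial $W$ of degree $d$, and $P(h_0^d)=1$.
\item[(O2)] For every monomial $Z$ of degree $d-2$, the bilinear form $(x,y)\mapsto P(Zxy)$ has positive index at most one.
\item[(O3)] $P(\sigma x_1\cdots\sigma x_d)=\delta P(x_1\cdots x_d)$.
\item[(O4)] $K^{-1}P(h_tW)\le P(h_{t+1}W)\le KP(h_tW)$ for all $t\in\bZ$ and all monomials $W$ of degree $d-1$.
\end{itemize}
\end{definition}

Condition (O2), and (O4) with a fixed $K$, are preserved when we freeze some arguments in $\cC$ or take pointwise limits. Also, (O4) and $P(h_0^d)=1$ together imply (O1).

\begin{lemma}\label{lem:geom}
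There is an orbit form $P$ with $P(h_\bt)=H_{t_1}\cdots H_{t_d}/H^d$ whenever all $t_i\ge0$.
\end{lemma}

\begin{proof}
We work on normalizations, or K\"ahler resolutions, of the iterated graphs. The classes $H_t$ are nef and big. So their mixed intersection numbers are positive, and (O2) is the mixed Hodge index theorem; see \cite[Proposition~2.2]{Hu26} for both settings. Forgetting the first coordinate gives a map $\Gamma_{n+1}\to\Gamma_n$ of degree $\deg f$. Hence (O3) holds with $\delta=\deg f$, and we use it to extend $P$ to negative indices. Finally, choose $K$ such that $KH_0-H_1$ and $KH_1-H_0$ are pseudo-effective on $\Gamma_2$. Pulling back by the surjection $\Gamma_n\to\Gamma_2$ given by two consecutive coordinates, we see that $KH_t-H_{t+1}$ and $KH_{t+1}-H_t$ are pseudo-effective. This gives (O4).
\end{proof}

\subsection{Consequences of the Ptolemy inequality}

Let $P$ be an orbit form. By (O1) and (O2), we have $P(Zxy)^2\ge P(Zx^2)P(Zy^2)$ for $x,y\in\cC$. The usual induction then gives the Khovanskii--Teissier inequality
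\begin{equation}\label{eq:KT}
P(Zx_1\cdots x_a)^a\ge\prod_{i=1}^aP(Zx_i^a)\qquad(x_i\in\cC,\ \deg Z=d-a).
\end{equation}
We also use the \emph{Ptolemy inequality} \cite[Theorem~2.10(2)]{HJ26b}: if a symmetric $4\times4$ matrix $(b_{ij})$ has nonnegative entries and at most one positive eigenvalue, then each of the three numbers
\[
\sqrt{b_{12}b_{34}},\qquad\sqrt{b_{13}b_{24}},\qquad\sqrt{b_{14}b_{23}}
\]
is at most the sum of the other two.

\begin{lemma}[Exchange]\label{lem:exchange}
There is a constant $C=C(d)$ such that for all monomials $U$, $U'$, $W$ of degrees $a$, $d-a$, $d$,
\[
P(UU')\,P(W)\le C\max_{W=W'W''}P(W'U')\,P(UW'').
\]
The maximum is over the ways of dividing the $d$ factors of $W$ into $W'$ and $W''$ with $\deg W'=a$.
\end{lemma}

\begin{proof}
We may assume that $d\ge2$. A real function $w$ on the $d$-element subsets of $\{1,\dots,2d\}$ is a valuated matroid if and only if
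\begin{equation}\label{eq:local}
w(Sij)+w(Spq)\le\max\{w(Sip)+w(Sjq),\ w(Siq)+w(Sjp)\}
\end{equation}
for all $S$ of size $d-2$ and all distinct $i,j,p,q\notin S$, where $Sij=S\cup\{i,j\}$. This is the local exchange theorem; see \cite[\S5.2]{Mur00}. By Murota's theorem \cite[Theorem~2.3]{Mur18}, a valuated matroid has the multiple exchange property: for $d$-element sets $S,T$ and $I\subset S\setminus T$, there is $J\subset T\setminus S$ with $|J|=|I|$ and
\begin{equation}\label{eq:multiple}
w(S)+w(T)\le w((S\setminus I)\cup J)+w((T\setminus J)\cup I).
\end{equation}

List the factors of $UU'$ and $W$ as $x_1,\dots,x_{2d}$, and put $w(S)=\log P(\prod_{i\in S}x_i)$. By the Ptolemy inequality, $w$ satisfies \eqref{eq:local} up to an additive error $\log4$. In each instance of \eqref{eq:local}, select a term attaining the maximum. We obtain a linear system $Mw\le(\log4,\dots,\log4)^{\mathsf T}$, where $M$ belongs to a finite set of matrices depending only on $d$. By Hoffman's theorem \cite{Hof52}, the distance from any vector $v$ to the nonempty polyhedron $\{w':Mw'\le0\}$ is at most a constant depending on $M$ times the norm of the positive part of $Mv$. So $w$ lies within distance $C(d)$ of a function $w'$ that satisfies \eqref{eq:local} exactly. Applying \eqref{eq:multiple} to $w'$ proves the lemma.
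\end{proof}

The link between (O2) and valuated matroids is due to Br\"and\'en--Huh \cite{BH20}; see also \cite{BHKL25}. The proof uses only positivity and (O2), so it applies after freezing a monomial $Z$. Taking for $W$ a power of $A\in\cC$, we get
\begin{equation}\label{eq:rKT}
P(ZUU')\,P(ZA^{a+b})\le C(d)\,P(ZUA^b)\,P(ZA^aU'),
\end{equation}
where $\deg U=a$, $\deg U'=b$, and $\deg Z=d-a-b$. This special case is the known reverse Khovanskii--Teissier inequality; see \cite{LX17,JL23,HX24}.

The next lemma is a variant of the estimate behind \cite[Theorem~1.8]{Hu26}.

\begin{lemma}\label{lem:step}
Let $1\le a\le d-1$, let $Z$ be a monomial of degree $d-a-1$, and let $x,y\in\cC$. Put $\rho(t)=P(Zh_t^ax)/P(Zh_t^ay)$. Then for all $t\in\bZ$,
\[
\bigl|\sqrt{\rho(t+1)}-\sqrt{\rho(t)}\bigr|\le C(d,K)\,\frac{\sqrt{P(Zh_t^{a+1})\,P(Zh_t^{a-1}xy)}}{P(Zh_t^ay)}.
\]
\end{lemma}

\begin{proof}
For $0\le i<a$, let $b(v,w)=P(Zh_t^{a-1-i}h_{t+1}^ivw)$. The Ptolemy inequality for $h_t,h_{t+1},x,y$ gives
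\[
\left|\sqrt{\frac{b(h_{t+1},x)}{b(h_{t+1},y)}}-\sqrt{\frac{b(h_t,x)}{b(h_t,y)}}\right|\le\sqrt{\frac{b(h_t,h_{t+1})\,b(x,y)}{b(h_t,y)\,b(h_{t+1},y)}}.
\]
On the right, replace each $h_{t+1}$ by $h_t$ using (O4). Then sum over $i$.
\end{proof}

\subsection{Dynamical degrees of orbit forms}\label{subsec:degrees}

For $n\ge0$, put $D_p(n)\coloneqq P(h_n^ph_0^{d-p})$. By (O3) and \eqref{eq:rKT} with $A=h_s$, every monomial $U$ of degree $d-p$ satisfies
\begin{equation}\label{eq:sub}
P(h_t^pU)\le C\,D_p(t-s)\,P(h_s^pU)\qquad(t\ge s).
\end{equation}
In particular, $D_p(m+n)\le CD_p(m)D_p(n)$, so $\lambda_p\coloneqq\lim_n D_p(n)^{1/n}$ exists. The $\lambda_p$ are positive by (O4) and log-concave by \eqref{eq:KT}, with $\lambda_0=1$ and $\lambda_d=\delta$. We call $\mu_p\coloneqq\lambda_p/\lambda_{p-1}$ the multipliers of $P$. For the form in Lemma~\ref{lem:geom}, they are the multipliers of $f$.

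We say that $P$ is \emph{neutral} if all its multipliers equal $1$. By log-concavity, this holds as soon as $\delta=1$ and $\lambda_p\le1$ for all $p$. Repeated use of \eqref{eq:sub} gives
\[
P(h_\bt)\le C\,\delta^{t_d}\prod_{p=1}^{d-1}D_p(t_p-t_{p+1})\qquad(t_1\ge\dots\ge t_d).
\]
So for neutral $P$, the function $\bt\mapsto P(h_\bt)$ grows subexponentially. In that case we enlarge $\cC$ by allowing infinite sums $\sum c_th_t$ with $0\le c_t=O(e^{-\epsilon|t|})$ for some $\epsilon>0$. All values of $P$ remain finite, and all the properties above persist, by truncation.

\section{An upper bound for neutral orbit forms}\label{sec:neutral}

In this section $P$ is a neutral orbit form of degree $d$, and \emph{all constants depend only on $d$ and $K$}. For $\bt\in\bZ^a$, put $V(\bt)\coloneqq\prod_{i<j}\br{t_i-t_j}^2$. Our goal is the following estimate.

\begin{theorem}\label{thm:neutral}
For all $\bt\in\bZ^d$, we have $1\le P(h_\bt)\le C\,V(\bt)$.
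\end{theorem}

\subsection{Restriction to an invariant class}

The first step lowers the degree of $P$. It imitates intersection with an invariant nef class, as in the quasi-nef sequences of \cite{Zha09,DLOZ22}. Put $u(t)\coloneqq P(h_th_0^{d-1})$ for $t\in\bZ$.

\begin{lemma}\label{lem:restrict}
Let $d\ge2$. There is a sequence $B_\nu\in\cC$ with $P(B_\nu h_0^{d-1})=1$ such that the limit
\[
P'(W)\coloneqq\lim_{\nu\to\infty}P(B_\nu W)
\]
exists for all basic monomials $W$ of degree $d-1$ and is invariant under $\sigma$. For any such sequence, $P'$ is a neutral orbit form with the same constant $K$. With $u'(t)\coloneqq P'(h_th_0^{d-2})$, we have:
\begin{enumerate}
\item $u'(t)\le Cu(t)$;
\item $u(t)\le C\br{t}^2\max_{|s|\le|t|}u'(s)$;
\item $P(h_\bt)\le C\max_{i}\,u(t_i)\,P'\bigl(\prod_{j\ne i}h_{t_j}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_\nu$ be the multiple of $\sum_te^{-|t|/\nu}h_t$ with $P(B_\nu h_0^{d-1})=1$. By (O4), $P(B_\nu W)$ is bounded in $\nu$ for each basic $W$. So all the limits exist along a subsequence. They are invariant under $\sigma$, since $\delta=1$ and $e^{-1/\nu}B_\nu\le\sigma B_\nu\le e^{1/\nu}B_\nu$.

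Now take any sequence as in the statement. The form $P'$ inherits (O2) and (O4), and $P'(h_0^{d-1})=1$. So it is an orbit form with $\delta=1$. Inequality \eqref{eq:rKT} with $A=h_0$ gives $P(B_\nu W)\le CP(h_0W)$, hence $P'(W)\le CP(h_0W)$. This proves (1) and shows that $P'$ is neutral.

Apply Lemma~\ref{lem:step} with $a=d-1$, $x=h_0$, and $y=B_\nu$. Since $P(h_t^{d-1}B_\nu)\to1$, in the limit we get
\[
\bigl|\sqrt{u(-t-1)}-\sqrt{u(-t)}\bigr|\le C\sqrt{u'(-t)}.
\]
As $u(0)=u'(0)=1$, summation gives (2). Finally, (3) is the limit of Lemma~\ref{lem:exchange} for $U=B_\nu$, $U'=h_0^{d-1}$, and $W=h_\bt$.
\end{proof}

Repeating the construction gives neutral orbit forms $P_d=P,P_{d-1},\dots,P_1$, where $P_i$ has degree $i$. Put $u_i(t)=P_i(h_th_0^{i-1})$. Since $u_1=1$, assertions (2) and (3) yield
\begin{gather}
u_i(t)\le C\br{t}^{2(i-1)},\label{eq:u}\\
P(h_\bt)\le C\max_{\pi\in\mathfrak S_d}\prod_{i=1}^du_i(t_{\pi(i)}).\label{eq:product}
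\end{gather}

\subsection{Comparison of orbit averages}

For an integer $n\ge1$, define
\[
A_n\coloneqq\sum_{t\in\bZ}e^{-|t|/n}h_t,\qquad\hA_n\coloneqq A_n/P(A_n^d)^{1/d}.
\]
These vectors change slowly under the shift:
\begin{equation}\label{eq:slow}
e^{-|s|/n}A_n\le\sigma^sA_n\le e^{|s|/n}A_n.
\end{equation}
Let $P^{(m)}$ be the pullback of $P$ under $h_j\mapsto\sigma^{mj}\hA_m$. It is shift-invariant and grows subexponentially, so it is a neutral orbit form. By \eqref{eq:slow}, it satisfies (O4) with $K=e$, \emph{for every $m$}.

For integers $m\ge1$ and $q\ge2$, we have
\begin{equation}\label{eq:convolution}
C^{-1}A_{mq}\le\sum_{j\in\bZ}e^{-|j|/q}\sigma^{mj}A_m\le CA_{mq}.
\end{equation}
Indeed, the coefficient of $h_t$ in the middle term is $\sum_je^{-|j|/q-|j-t/m|}$. Its ratio to $e^{-|t|/(mq)}$ lies between $\sum_je^{-\frac32|j-t/m|}$ and $\sum_je^{-\frac12|j-t/m|}$. Combining \eqref{eq:convolution} with \eqref{eq:u} for the form $P^{(n)}$, we obtain
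\begin{equation}\label{eq:tight}
\frac{P(A_{2n}A_n^{d-1})}{P(A_n^d)}\le C\sum_{j\in\bZ}e^{-|j|/2}P^{(n)}(h_jh_0^{d-1})\le C\sum_{j\in\bZ}e^{-|j|/2}\br{j}^{2(d-1)}\le C.
\end{equation}

\begin{proposition}\label{prop:average}
Let $0\le j\le d$, and let $m,n$ be positive integers with $m\mid n$. Then
\[
P(\hA_n^jh_0^{d-j})\le C\,n^{j(d-j)}\qquad\text{and}\qquad P(\hA_n^j\hA_m^{d-j})\le C\,(n/m)^{j(d-j)}.
\]
\end{proposition}

\begin{proof}
The second inequality is trivial if $n=m$. Otherwise it follows from the first one for $P^{(m)}$ and $q=n/m$, together with \eqref{eq:convolution}. So it suffices to prove the first.

Write $A=A_n$, and put
\[
v_i(t)=P(A^ih_t^{d-i}),\qquad\tau(x)=P(A^{d-1}x)/P(A^d).
\]
By \eqref{eq:rKT}, for $1\le i\le d$ and $x\in\cC$,
\begin{equation}\label{eq:trace}
P(A^{i-1}h_t^{d-i}x)\le C\,v_i(t)\,\tau(x).
\end{equation}
Fix $1\le j\le d-1$, and put
\[
\eta(t)=\frac{\sqrt{v_{j-1}(t)\,v_{j+1}(t)}}{v_j(t)},\qquad L_t(x)=\frac{P(A^{j-1}h_t^{d-j}x)}{v_j(t)}.
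\]
We claim that $\eta(0)\ge1/(Cn)$.

By (O3) and \eqref{eq:slow}, we have $\eta(t)\le e^{2d|t|/n}\eta(0)$. Apply Lemma~\ref{lem:step} with $Z=A^{j-1}$, $a=d-j$, $x=h_s$, and $y=A$. Using \eqref{eq:trace} with $i=j+1$, we get
\[
\bigl|\sqrt{L_{t+1}(h_s)}-\sqrt{L_t(h_s)}\bigr|\le C\,\eta(t)\sqrt{\tau(h_s)}.
\]
The same case of \eqref{eq:trace}, with $t=s$, gives $v_j(s)\le Cv_{j+1}(s)\tau(h_s)$. Hence
\[
L_s(h_s)=\frac{v_{j-1}(s)}{v_j(s)}=\eta(s)^2\frac{v_j(s)}{v_{j+1}(s)}\le C\,\eta(s)^2\tau(h_s).
\]
Let $R\ge1$. Moving $t$ from $s$ to $0$, we conclude that
\[
L_0(h_s)\le C\,(Rn)^2e^{4dR}\eta(0)^2\,\tau(h_s)\qquad\text{for }|s|\le Rn,
\]
where $C$ does not depend on $R$. For $|s|>Rn$, we use instead the bound $L_0(h_s)\le C\tau(h_s)$ from \eqref{eq:trace}, and the inequality $e^{-|s|/n}\le e^{-R/2}e^{-|s|/(2n)}$. Summing over $s$ gives
\[
1=L_0(A)=\sum_se^{-|s|/n}L_0(h_s)\le C\,(Rn)^2e^{4dR}\eta(0)^2\,\tau(A)+Ce^{-R/2}\tau(A_{2n}).
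\]
Here $\tau(A)=1$, and $\tau(A_{2n})\le C$ by \eqref{eq:tight}. Choose $R$, independently of $n$, so that the last term is at most $1/2$. The claim follows.

Now put $y_j=\log P(\hA_n^jh_0^{d-j})$. Then $y_0=y_d=0$, and the claim says that
\[
2y_j-y_{j-1}-y_{j+1}\le\log(Cn^2)\qquad(1\le j\le d-1).
\]
So the sequence $y_j-\frac12j(d-j)\log(Cn^2)$ is convex and vanishes at both ends. It is therefore nonpositive, which is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neutral}}

The lower bound follows from \eqref{eq:KT}, since $P(h_t^d)=1$. The upper bound is the case $a=d$ of the next lemma.

\begin{lemma}
Let $1\le a\le d$ and let $n\ge1$ be a power of $2$. If the integers $t_1,\dots,t_a,s$ lie in an interval of length $n$, then
\[
P\bigl(h_\bt\,(\sigma^s\hA_n)^{d-a}\bigr)\le C\,V(\bt)\,n^{a(d-a)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:slow} and (O3), we may assume that $s=t_1=0$. We argue by induction on $a$. The case $a=1$ is contained in Proposition~\ref{prop:average}.

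Let $a\ge2$, and let $m\ge1$ be the least power of $2$ with $m\ge\max_{i,j}|t_i-t_j|$. Then $m\mid n$. Arrange the $t_i$ in increasing order and cut the list at a largest gap. This divides $\bt$ into nonempty tuples $\bt'$ and $\bt''$, of lengths $a'$ and $a''$. If $t_i$ and $t_j$ lie on different sides of the cut, then $\br{t_i-t_j}\ge m/(2d)$. Thus
\[
V(\bt')\,V(\bt'')\,m^{2a'a''}\le C\,V(\bt).
\]
By \eqref{eq:rKT} with $A=\hA_m$ and $Z=\hA_m^{d-a}$, and then by induction,
\begin{align*}
P(h_\bt\hA_m^{d-a})&\le C\,P(h_{\bt'}\hA_m^{d-a'})\,P(h_{\bt''}\hA_m^{d-a''})\\
&\le C\,V(\bt')\,V(\bt'')\,m^{a'(d-a')+a''(d-a'')}\le C\,V(\bt)\,m^{a(d-a)}.
\end{align*}
In the last step we used $a'(d-a')+a''(d-a'')=a(d-a)+2a'a''$. A second application of \eqref{eq:rKT}, followed by Proposition~\ref{prop:average}, gives
\[
P(h_\bt\hA_n^{d-a})\le C\,P(h_\bt\hA_m^{d-a})\,P(\hA_m^a\hA_n^{d-a})\le C\,V(\bt)\,m^{a(d-a)}(n/m)^{a(d-a)}.\qedhere
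\]
\end{proof}

\section{An upper bound for volume growth}\label{sec:general}

From now on, constants may depend on the orbit form.

\subsection{Splitting at a gap between multipliers}

\begin{proposition}\label{prop:split}
Let $P$ be an orbit form with $\mu_a>\mu_{a+1}$ for some $1\le a<d$. Then there are orbit forms $P^+$ and $P^-$, of degrees $a$ and $d-a$, with the following properties.
\begin{enumerate}
\item For every basic monomial $W$ of degree $d$,
\[
P(W)\le C\max_{W=W'W''}P^+(W')\,P^-(W'').
\]
\item For every $s\in\bZ$ and every basic monomial $W''$ of degree $d-a$,
\[
\lambda_a^s\,P^-(W'')\le C\,P(h_s^aW'').
\]
\item The multipliers of $P^+$ are $\mu_1,\dots,\mu_a$, and those of $P^-$ are $\mu_{a+1},\dots,\mu_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $\epsilon_N=\sqrt{D_{a-1}(N)D_{a+1}(N)}/D_a(N)$ decays exponentially, because $\epsilon_N^{1/N}\to\sqrt{\mu_{a+1}/\mu_a}$. Let $W_1,W_2$ be basic monomials of degree $d-a$, and put
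\[
\rho(N)=P(h_N^aW_1)/P(h_N^aW_2).
\]
By (O4), $\rho$ is bounded away from $0$ and $\infty$. If $W_1$ and $W_2$ differ in one factor, then Lemma~\ref{lem:step} and (O4) give $\sqrt{\rho(N+1)}-\sqrt{\rho(N)}=O(\epsilon_N)$. Changing one factor at a time, we see that for all $W_1,W_2$, the ratio $\rho(N)$ converges exponentially fast to a positive limit as $N\to\infty$. The same argument applies to $P(W_1h_{-N}^{d-a})/P(W_2h_{-N}^{d-a})$ for $W_1,W_2$ of degree $a$, since $P(h_0^ph_{-N}^{d-p})=\delta^{-N}D_p(N)$.

For $W_1=h_{-1}^{d-a}$ and $W_2=h_0^{d-a}$, we find that $D_a(N+1)/D_a(N)$ converges exponentially fast. Its limit must be $\lambda_a$. Hence, as in \cite[Theorem~1.5]{Hu26},
\begin{equation}\label{eq:pure}
D_a(N)\sim c\,\lambda_a^N\quad\text{for some }c>0.
\end{equation}
Define
\[
P^+(W')=\lim_{N\to\infty}\frac{P(W'h_{-N}^{d-a})}{\delta^{-N}D_a(N)},\qquad P^-(W'')=\lim_{N\to\infty}\frac{P(h_N^aW'')}{D_a(N)}.
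\]
These forms satisfy (O1), (O2), and (O4). By \eqref{eq:pure}, they satisfy (O3) with the constants $\lambda_a$ and $\delta/\lambda_a$, respectively.

(1) Apply Lemma~\ref{lem:exchange} with $U=h_N^a$ and $U'=h_{-N}^{d-a}$, so that $P(UU')=\delta^{-N}D_a(2N)$. Divide by $\delta^{-N}D_a(N)^2$ and let $N\to\infty$. The assertion follows because $D_a(2N)/D_a(N)^2\to1/c$.

(2) By \eqref{eq:sub}, $P(h_N^aW'')\le CD_a(N-s)P(h_s^aW'')$ for $N\ge s$. Divide by $D_a(N)$ and use \eqref{eq:pure}.

(3) Let $\lambda_i^\pm$ be the dynamical degrees of $P^\pm$. For $0\le n\le N$, inequality \eqref{eq:sub} gives
\begin{align*}
P(h_n^ih_0^{a-i}h_{-N}^{d-a})&\le C\,D_i(n)\,\delta^{-N}D_a(N),\\
P(h_N^ah_n^jh_0^{d-a-j})&\le C\,D_a(N-n)\,D_{a+j}(n).
\end{align*}
Letting $N\to\infty$ and then $n\to\infty$, we obtain
\begin{equation}\label{eq:pm}
\lambda_i^+\le\mu_1\cdots\mu_i,\qquad\lambda_j^-\le\mu_{a+1}\cdots\mu_{a+j}.
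\end{equation}
On the other hand, (1) with $W=h_n^ph_0^{d-p}$ gives $\lambda_p\le\max_{i+j=p}\lambda_i^+\lambda_j^-$. Since $\mu_a>\mu_{a+1}$, it follows from \eqref{eq:pm} that the terms with $i<\min\{p,a\}$ are strictly smaller than $\lambda_p$. So the term with $i=\min\{p,a\}$ is at least $\lambda_p$. As $p$ is arbitrary, all the inequalities in \eqref{eq:pm} are equalities.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:volume}, \ref{thm:k}, and \ref{thm:mixed}}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
For an orbit form $P$ and $\bt\in\bZ^d$, put
\[
G(\bt)=\prod_i\mu_i^{t_i}\prod_{i<j,\ \mu_i=\mu_j}\br{t_i-t_j}^2.
\]
By Lemma~\ref{lem:geom}, it suffices to show that every orbit form satisfies
\[
C^{-1}\prod_i\mu_i^{t_i}\le P(h_\bt)\le C\,G(\bt)\qquad(t_1\ge\dots\ge t_d).
\]
We use induction on $d$. If all multipliers have the same value $\mu$, then the pullback of $P$ under $h_t\mapsto\mu^{-t}h_t$ is a neutral orbit form, and Theorem~\ref{thm:neutral} applies. Otherwise, take $a$ with $\mu_1=\dots=\mu_a>\mu_{a+1}$, and let $P^\pm$ be as in Proposition~\ref{prop:split}.

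Put $W''=h_{t_{a+1}}\cdots h_{t_d}$. By \eqref{eq:KT} and Proposition~\ref{prop:split}(2),
\[
P(h_\bt)\ge\prod_{i=1}^aP(h_{t_i}^aW'')^{1/a}\ge C^{-1}\mu_1^{t_1+\dots+t_a}P^-(W'').
\]
So the lower bound for $P$ follows from the one for $P^-$.

By Proposition~\ref{prop:split}(1), (3) and the upper bounds for $P^\pm$, we have $P(h_\bt)\le CG(\bt')$ for some rearrangement $\bt'$ of $\bt$ with $t'_1\ge\dots\ge t'_a$ and $t'_{a+1}\ge\dots\ge t'_d$. Then $t_i'\le t_i$ for $i\le a$, and $t'_i\ge t_i$ for $i>a$. Put
\[
s=\sum_{i\le a}(t_i-t_i')=\sum_{i>a}(t_i'-t_i)\ge0.
\]
We have $\prod_i\mu_i^{t_i'-t_i}\le(\mu_{a+1}/\mu_a)^s$ and $\br{t_i'-t_j'}\le(1+2s)\br{t_i-t_j}$. Therefore
\[
G(\bt')/G(\bt)\le(\mu_{a+1}/\mu_a)^s(1+2s)^{d(d-1)},
\]
which is bounded independently of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By Theorem~\ref{thm:mixed}, $\Vol(\Gamma_n)\le C\sum_{0\le t_1,\dots,t_d<n}G(\bt)$. This sum is a product with one factor for each distinct multiplier. A multiplier $\mu$ of multiplicity $m$ contributes
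\[
\sum_{0\le t_1,\dots,t_m<n}\mu^{t_1+\dots+t_m}\,V(t_1,\dots,t_m).
\]
If $\mu<1$, this is bounded. If $\mu>1$, the substitution $t_i\mapsto n-1-t_i$ shows that it is $O(\mu^{mn})$. If $\mu=1$, then $m=\ell$ and it is $O(n^{\ell+\ell(\ell-1)})$. Since $\Lambda=\prod_{\mu_i>1}\mu_i$, the upper bound follows.

For the lower bound, keep only the nonincreasing tuples $\bt$ with $t_i=n-1$ when $\mu_i>1$ and $t_i=0$ when $\mu_i<1$. There are at least $n^\ell/\ell!$ of them, and each contributes at least $C^{-1}\Lambda^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Here $\lambda_1=1$ and $\lambda_d\ge1$, so the orbit form of $f$ is neutral. By Lemma~\ref{lem:restrict}(1) and \eqref{eq:u}, we have $u_i(t)\le Cn^{\min\{k,2(i-1)\}}$ for $0\le t<n$. Insert this in \eqref{eq:product} and sum over the $n^d$ tuples $\bt$.
\end{proof}

\section{Polynomial volume growth of automorphisms}\label{sec:aut}

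\subsection{Proofs of Theorem \ref{thm:aut} and Corollary \ref{cor:gap}}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Neither $k$ nor $\plov(f)$ changes when $f$ is replaced by an iterate (see \cite{LOZ} and \cite[Lemma~2.6]{Hu22}). So we may assume that $f^*$ is unipotent on divisor classes, or on $H^{1,1}$ in the K\"ahler case. Let $P$ be the orbit form of $f$. Then $\Phi(\bt)\coloneqq P(h_\bt)$ is a symmetric polynomial, invariant under diagonal translations. Up to a scalar, it is the dynamical intersection polynomial of \cite{HJ26a}. Its top homogeneous part $Q$ is also symmetric and translation invariant, and $Q\ge0$ on $\bR^d$. As observed in \cite{HJ26a}, comparing $\Vol(\Gamma_n)$ with a Riemann sum for $\int_{[0,1]^d}Q>0$ gives
\[
\plov(f)=d+\deg\Phi.
\]

The polynomial $u$ has degree $k$. By (O4), for each basic monomial $W$ the ratio $P(h_\nu W)/u(\nu)$ is bounded away from $0$ and $\infty$. So $\Phi$ has degree $k$ in each variable, and this ratio converges as $\nu\to\infty$. The limit is invariant under $\sigma$, because $u(\nu-1)/u(\nu)\to1$. Thus we may take $B_\nu=h_\nu/u(\nu)$ in Lemma~\ref{lem:restrict}. Then $P'(h_{t_1}\cdots h_{t_{d-1}})$ is a positive constant times the coefficient of $t_d^k$ in $\Phi$. In particular it is again a polynomial, so we can construct all the forms $P_d,\dots,P_1$ in this way.

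Put $k_i=\deg u_i$. Then $k_1=0$ and $k_d=k$. Each $k_i$ is even, since $u_i>0$ on $\bZ$. By Lemma~\ref{lem:restrict}(1) and (2), we have $k_i\le k_{i+1}\le k_i+2$. By construction, $t_1^{k_1}\cdots t_d^{k_d}$ occurs in $\Phi$ with a positive coefficient. On the other hand, \eqref{eq:product} shows that $\deg\Phi\le\sum k_i$. Hence $\deg\Phi=\sum k_i$, which proves the formula for $\plov(f)$. Moreover, the above monomial occurs in $Q$, and rescaling \eqref{eq:product} gives
\begin{equation}\label{eq:Q}
0\le Q(\bt)\le C\max_{\pi\in\mathfrak S_d}\prod_{i=1}^d|t_{\pi(i)}|^{k_i}\qquad(\bt\in\bR^d).
\end{equation}

It remains to prove \eqref{eq:refined}. Replacing $P$ by $P_b$, we may assume that $b=d$. Fix general real values of $t_{a+1},\dots,t_d$, and regard $Q$ as a polynomial in $t_1,\dots,t_a$. By symmetry of $Q$, its degree $g$ satisfies
\[
g\ge k_{d-a+1}+\dots+k_d.
\]
By \eqref{eq:Q} and translation invariance, it vanishes to order at least $k_1+\dots+k_a$ along the line $t_1=\dots=t_a$. The ideal of this line is homogeneous, so the same is true of the homogeneous part $q$ of degree $g$. Since $q$ has degree at most $k$ in each variable,
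\[
(t_1\cdots t_a)^k\,q(1/t_1,\dots,1/t_a)
\]
is a nonzero polynomial of degree $ak-g$. It vanishes to order at least $k_1+\dots+k_a$ at $(1,\dots,1)$. Therefore $k_1+\dots+k_a\le ak-g$, and \eqref{eq:refined} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
If $k_{b-1}=k_b$ for some $b$, then \eqref{eq:refined} with $a=2$ forces $k_2=0$. So either $k_2=0$, or $(k_i)=(0,2,\dots,2d-2)$.

(1) If $k=2d-2$, then $\plov(f)=d^2$. If $k=2d-4$, then exactly one of the differences $k_{i+1}-k_i$ vanishes, and it must be the first. Hence $(k_i)=(0,0,2,\dots,2d-4)$ and
\[
\plov(f)=d+(d-1)(d-2)=(d-1)^2+1.
\]
If $k\le2d-6$, then \eqref{eq:refined} with $a=b=d$ gives $\plov(f)\le d(d-2)<(d-1)^2+1$.

(2) If $k_2=0$, then $\sum k_i$ is even and at most $12$. Otherwise $\plov(f)=25$. So we only need to exclude $\sum k_i=10$, that is, $(k_i)=(0,0,2,4,4)$.

In that case put $\gamma(t)=(1,t,t^2,t^3,t^4)$, and write $Q(\bt)=F(\gamma(t_1),\dots,\gamma(t_5))$ for a symmetric $5$-linear form $F$ on $\bR^5$. For $x=(x_0,\dots,x_4)$, the polynomial $F(x,\dots,x)$ is a seminvariant of the binary quartic, of degree $5$ and weight $10$. Since $10=5\cdot4/2$, it is an invariant. Classically, the ring of invariants is generated by
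\[
I=x_0x_4-4x_1x_3+3x_2^2\qquad\text{and}\qquad J=\det(x_{i+j})_{0\le i,j\le2}.
\]
So $F(x,\dots,x)=cIJ$, and $c>0$ because the coefficient of $x_0^2x_2x_4^2$ is positive.

We have $Q(\bt)=\lim_N N^{-10}\Phi(N\bt)$, and $\gamma(\bZ)$ spans $\bR^5$. So by (O2), the form $F(-,-,y,y',y'')$ has positive index at most one whenever $y,y',y''$ lie in the closed convex cone generated by $\gamma(\bZ)$. This cone contains $(1,0,0,0,0)$, $(0,0,0,0,1)$, and $(1,0,1,0,1)$. On the subspace $x_1=x_3=0$, we have $IJ=x_0^2x_2x_4^2+2x_0x_2^3x_4-3x_2^5$. The quadratic form given by these three vectors is there a positive multiple of
\[
(\partial_0+\partial_2+\partial_4)\,\partial_0\partial_4(IJ)=4(x_0+x_2)(x_2+x_4)+2x_2^2.
\]
It has positive index two, a contradiction.
\end{proof}

\subsection{Further discussions and examples}

The first example uses the Jordan block construction familiar from \cite{LOZ,HJ25,HJ26b}.

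\begin{example}\label{ex:sharp}
Let $E$ be an elliptic curve, and give $E^m$ the product polarization. Put
\[
J_m(x_1,\dots,x_m)=(x_1+x_2,\dots,x_{m-1}+x_m,x_m).
\]
The first coordinate of $J_m^t$ is $\sum_j\binom tjx_{j+1}$. Keeping only the contribution of this coordinate to each $H_{t_i}$, we get
\[
H_{t_1}\cdots H_{t_m}\ge\det\left(\binom{t_i}{j-1}\right)_{1\le i,j\le m}^2=C^{-1}\prod_{i<j}(t_i-t_j)^2.
\]
For $t_1\ge\dots\ge t_m$, replacing $t_i$ by $t_i+m-i$ changes the left side by a bounded factor, by (O4). Hence $H_{t_1}\cdots H_{t_m}\ge C^{-1}V(\bt)$.

Now write $d=m_1+\dots+m_r$, choose integers $c_1>\dots>c_r\ge1$, and let $f=\prod_sc_sJ_{m_s}$ act on $E^d$. Its multipliers are the $c_s^2$, with multiplicities $m_s$. Multiplying the estimates for the factors shows that the upper bound in \eqref{eq:main} is attained, up to a constant, for all $\bt$. Taking $c_r=1$ and $m_r=\ell$, we get $\Vol(\Gamma_n)\asymp n^{\ell^2}\Lambda^n$; for $\ell=0$, take $c_r>1$. If each $J_{m_s}$ is replaced by the identity, then the lower bounds in Theorems~\ref{thm:volume} and \ref{thm:mixed} are attained instead.
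\end{example}

\begin{example}\label{ex:fail}
Let $d\ge2$, and let $X=\bP^{d-1}\times\bP^1$ over $\bC$, with $H$ of bidegree $(1,1)$. In affine coordinates, define a birational map by
\[
f(x_1,\dots,x_{d-1},y)=\bigl(x_1,\,2x_2,\,\dots,\,(d-1)x_{d-1},\ (x_1+\dots+x_{d-1})\,y\bigr).
\]
The last coordinate of $f^t$ is $y_t=y\prod_{0\le j<t}\varphi_j$, where $\varphi_j=\sum_ii^jx_i$. So $\deg_1(f^n)\asymp n$, that is, $k=1$.

Any $d-1$ of the linear forms $\varphi_j$ are independent, because generalized Vandermonde determinants with distinct positive nodes do not vanish. So for $t_1>\dots>t_d\ge0$, the $d-1$ homogeneous polynomials $y_{t_i}/y_{t_{i+1}}$ have no common zero other than the origin. Hence the map $(y_{t_1},\dots,y_{t_d})\colon X\dashrightarrow(\bP^1)^d$ has degree $\prod_{i<d}(t_i-t_{i+1})$. This degree is a lower bound for $H_{t_1}\cdots H_{t_d}$. Summing over $\bt$ and comparing with Theorem~\ref{thm:k}, we find that
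\[
\plov(f)=2d-1.
\]
For $d\ge3$, this exceeds $(k/2+1)d=3d/2$.
\end{example}

\begin{remark}
Two questions involving $k$ are not settled here. First, we do not know whether Theorem~\ref{thm:k} is optimal for $1<k<2d-2$. Second, for an automorphism put $n_j=\#\{i:k_i=2j\}$, so that $\plov(f)=\sum_j(2j+1)n_j$. If one always had $n_0\ge n_1\ge\cdots$, then $\plov(f)$ would be the sum of the squares of the parts of the conjugate partition. This would answer \cite[Question~1.5(2)]{LOZ} in every dimension and give the optimal upper bound for every pair $(k,d)$. The inequalities \eqref{eq:refined} do not imply this monotonicity, as the sequence $(0,0,2,4,4)$ shows, and we have not proved it in general.
\end{remark}

\end{document}
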